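\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[L\'evy processes: truncated covariance and heat kernel bounds]
{L\'evy processes: truncated covariance and on-diagonal heat kernel bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grzywny and Szczypkowski that describes
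the L\'evy processes in $\Rd$ whose maximal density is controlled by the
concentration function. The necessity of their conditions follows from one
Gaussian integral at a single time. The proof uses only Plancherel's theorem,
Fourier inversion and elementary inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Estimates of the transition density of a L\'evy process usually start from a bound
on its maximum. Grzywny and Szczypkowski \cite{GS} determined exactly when the most
natural such bound holds. The purpose of this note is to simplify the proof of
their result.

We begin with the setting. Let $Y=(Y_t)_{t\geq0}$ be a L\'evy process in $\Rd$ with
Gaussian matrix $A$, L\'evy measure $N$ and drift $b$ (see \cite{Sato}). Thus
$\mathbb{E}e^{i\ip{x}{Y_t}}=e^{-t\Psi(x)}$, where
\[
\Psi(x)=\ip{x}{Ax}-i\ip{x}{b}
-\int_{\Rd}\big(e^{i\ip{x}{z}}-1-i\ip{x}{z}\ind_{|z|<1}\big)N(dz)\,.
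\]
For $x\in\Rd$ and $r>0$ we put
\[
\psi(x)={\rm Re}[\Psi(x)]=\ip{x}{Ax}+\int_{\Rd}\big(1-\cos\ip{x}{z}\big)N(dz)\,,
\qquad \Psi^*(r)=\sup_{|x|\leq r}\psi(x)\,,
\]
and we consider Pruitt's \cite{Pruitt} \emph{concentration function}
\[
h(r)=r^{-2}\|A\|+\int_{\Rd}\Big(1\wedge\frac{|z|^2}{r^2}\Big)N(dz)\,.
\]
As in \cite{GS}, {\bf our standing assumption is $h(0^+)=\infty$}, which only rules
out compound Poisson processes with drift. At time $t$ the process has spread over a
distance of order $h^{-1}(1/t)$. One therefore asks whether $Y_t$ has a density
$p(t,x)$ such that
\begin{equation}\label{eq:main}
\sup_{x\in\Rd}p(t,x)\leq c\,\big[h^{-1}(1/t)\big]^{-d}\,.
\end{equation}
The answer is \cite[Theorem~3.1]{GS}, which is Theorem~\ref{thm:small} below. It
gives three conditions on $\Psi$, $A$ and $N$, each equivalent to \eqref{eq:main}.

The harder part is to recover information on $A$ and $N$ from \eqref{eq:main}. The
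original proof, the only one we know, does this in stages. It symmetrizes the process
and extracts a scaling property of $h$. It then projects $Y$ on a line and on the
orthogonal hyperplane, treating $d=1$ separately, and compares the inverses of three
concentration functions. Finally it transfers the scaling to the projected process
and converts it into a bound on truncated second moments. These stages rely on the
results on scaling in \cite[Lemmas~2.2--2.4]{GS}. We replace all of them by the
following observation, made precise in Lemma~\ref{lem:det}.

{\it In the natural scale, $t\psi$ is at most a constant plus a quadratic form with
eigenvalues in $[0,1]$. A bound on the density forces a lower bound on the determinant
of this form, and hence on each of its eigenvalues.}

Here one time is tested against one radius. No scaling property and no auxiliary
process is involved, and the same lemma serves for small and for large time.

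Let us indicate what is taken from earlier work. Passing to $L^2$ is also the first
step in \cite{GS}. That a bounded density forces a lower bound on the determinant of
the covariance is classical in convex geometry and information theory, cf.\
\cite{Hensley}, \cite{BM}; Lemma~\ref{lem:det} is a truncated, Fourier-side version of
this principle. Truncated second moments in all directions underlie the matrix
normalizations of Griffin \cite{Griffin} and of Maller and Mason \cite{MM}. For random
walks on the line, the analogue of the theorem is due to Griffin, Jain and Pruitt
\cite{GJP} and involves Feller's condition \cite{Feller}. In the sufficiency part we
only shorten known arguments. The functions $L$ and $U$ below are those of Knopova and
Kulik \cite{KK}, \cite{Knopova}, and \eqref{eq:half} is a dyadic substitute for their
integral identity. The estimate \eqref{eq:integral} is of the type of
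\cite[Lemma~16]{BGR}. None of these results is assumed in our proofs. The pointwise
lower bounds of \cite{GS} are a separate matter and are not discussed here.

The note has three more sections. Section~\ref{sec:prelim} contains two lemmas valid
for every $Y$. The theorem is proved in Section~\ref{sec:small}, and its large time
version in Section~\ref{sec:large}. Section~\ref{sec:ex} gives an example and the
reformulation in terms of projections.

As for notation, $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$, $\|\cdot\|$ is the
operator norm, and $e_1,\ldots,e_d$ is the standard basis of $\Rd$. We use the
conventions $1/0=\infty$, $1/\infty=0$, $h(\infty)=0$ and $h^{-1}(0)=\infty$.

\section{Preliminaries - functions $L$, $U$ and matrix $M_r$}\label{sec:prelim}

By dominated convergence, $h$ is continuous and vanishes at infinity. Since
$h(0^+)=\infty$, either $A\neq0$ or $N$ charges every ball around the origin. Hence $h$
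is a strictly decreasing bijection of $(0,\infty)$. For $x\in\Rd$ let
\[
L(x)=\ip{x}{Ax}+\int_{|\ip{x}{z}|<1}\ip{x}{z}^2N(dz)\,,\qquad
U(x)=\ip{x}{Ax}+\int_{\Rd}\big(1\wedge\ip{x}{z}^2\big)N(dz)\,.
\]
The first lemma is standard. With another constant, \eqref{eq:comp} is
\cite[Lemma~4]{Grzywny}.

\begin{lemma}\label{lem:basic}
For all $x\neq0$ and $r>0$,
\begin{gather}
L(x)\leq U(x)\leq h(1/|x|)\,,\qquad L(x)/3\leq\psi(x)\leq 2U(x)\,,\label{eq:LU}\\
U(x/2)\leq U(x)-\tfrac34L(x)\,,\label{eq:half}\\
h(r)/(8d)\leq\Psi^*(1/r)\leq 2h(r)\,.\label{eq:comp}
\end{gather}
\end{lemma}

\begin{proof}
We get \eqref{eq:LU} and \eqref{eq:half} by comparing the integrands, since
$u=\ip{x}{z}$ satisfies $|u|\leq|x||z|$ and
\[
\tfrac13u^2\ind_{|u|<1}\leq1-\cos u\leq2(1\wedge u^2)\,,\qquad
1\wedge(u/2)^2\leq(1\wedge u^2)-\tfrac34u^2\ind_{|u|<1}\,.
\]
The upper bound in \eqref{eq:comp} follows from \eqref{eq:LU}. Next,
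$\int_0^1(1-\cos su)\,ds=1-(\sin u)/u$ is at least $u^2/6-u^4/120\geq u^2/8$ for
$|u|\leq2$, and at least $1/2$ for $|u|>2$. Thus
$U(x)\leq8\int_0^1\psi(sx)\,ds\leq 8\Psi^*(|x|)$. As $\|A\|\leq{\rm tr}\,A$, we obtain
$h(r)\leq\sum_{j=1}^dU(e_j/r)\leq8d\,\Psi^*(1/r)$.
\end{proof}

Our main tool is the normalized truncated covariance, that is, the symmetric
non-negative definite matrix
\[
M_r=\frac{1}{r^2h(r)}\Big(A+\int_{|z|<r}zz^{\top}N(dz)\Big)\,,\qquad r>0\,.
\]
The definition of $h$ gives $\|M_r\|\leq1$.

\begin{lemma}\label{lem:det}
Let $r>0$ and $t=1/h(r)$.
\begin{enumerate}
\item[\rm(a)] If $Y_t$ has a density bounded by $c\,r^{-d}$, then
$\det M_r\geq e^{-8}(8\pi)^{-d}c^{-2}$.
\item[\rm(b)] If $|x|=1/r$, then $h(r)\det M_r\leq L(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the integral defining $\psi$ we use $1-\cos u\leq u^2$ for $|z|<r$, and
$1-\cos u\leq2$ for $|z|\geq r$. Since $tN(\{|z|\geq r\})\leq th(r)=1$, this gives
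\[
t\psi(y/r)\leq\ip{y}{M_ry}+2\,,\qquad y\in\Rd\,.
\]
By $\int p(t,x)\,dx=1$ and Plancherel's theorem,
\begin{align*}
c\geq r^d\int_{\Rd}p(t,x)^2\,dx&=(2\pi)^{-d}\int_{\Rd}e^{-2t\psi(y/r)}\,dy\\
&\geq e^{-4}(2\pi)^{-d}\int_{\Rd}e^{-2\ip{y}{M_ry}}\,dy
=\frac{e^{-4}(8\pi)^{-d/2}}{\sqrt{\det M_r}}\,.
\end{align*}
In particular the last integral is finite, so $M_r$ is not singular.

(b) The eigenvalues of $M_r$ lie in $[0,1]$, so their product is at most the smallest
one. The vector $rx$ has length one, and $|z|<r$ implies $|\ip{x}{z}|<1$. Therefore
\[
h(r)\det M_r\leq h(r)\ip{rx}{M_r\,rx}
=\ip{x}{Ax}+\int_{|z|<r}\ip{x}{z}^2N(dz)\leq L(x)\,.\qedhere
\]
\end{proof}

\section{General L\'evy processes}

\subsection{Equivalent conditions - small time}\label{sec:small}
We keep the labels of \cite[Theorem~3.1]{GS}.

\begin{theorem}[Grzywny, Szczypkowski]\label{thm:small}
Each of the four conditions below implies the other three.
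\begin{enumerate}
\item[\rm(C1)] $Y_t$ has a density $p(t,x)$ and, for some $T_1\in(0,\infty]$ and $c_1>0$,
\[
\sup_{x\in\Rd}p(t,x)\leq c_1\big[h^{-1}(1/t)\big]^{-d}\,,\qquad 0<t<T_1\,.
\]
\item[\rm(C2)] For some $T_2\in(0,\infty]$ and $c_2>0$,
\[
\int_{\Rd}e^{-t\psi(z)}\,dz\leq c_2\big[h^{-1}(1/t)\big]^{-d}\,,\qquad 0<t<T_2\,.
\]
\item[\rm(C3)] For some $T_3\in(0,\infty]$, $c_3\in(0,1]$ and $\alpha_3\in(0,2]$,
\[
c_3\Psi^*(|x|)\leq\psi(x)\quad\text{and}\quad
\Psi^*(\lambda|x|)\geq c_3\lambda^{\alpha_3}\Psi^*(|x|)\,,
\qquad|x|>1/T_3\,,\ \lambda\geq1\,.
\]
\item[\rm(C4)] For some $T_4\in(0,\infty]$ and $c_4\in[1,\infty)$,
\[
\Psi^*(|x|)\leq c_4L(x)\,,\qquad|x|>1/T_4\,.
\]
\end{enumerate}
If one of them holds with $T_i=\infty$, then so do all four.
\end{theorem}

\begin{proof}
${\rm(C1)}\implies{\rm(C4)}$. Put $T_4=h^{-1}(1/T_1)$. Let $|x|>1/T_4$ and $r=1/|x|$, so
that $1/h(r)<T_1$. By \eqref{eq:comp} and Lemma~\ref{lem:det},
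\[
\Psi^*(|x|)\leq2h(r)\leq\frac{2L(x)}{\det M_r}\leq c_4L(x)\,,
\qquad c_4=1\vee\big(2e^8(8\pi)^dc_1^2\big)\,.
\]

\noindent
${\rm(C4)}\implies{\rm(C3)}$. Let $|x|>1/T_4$. By \eqref{eq:LU} and \eqref{eq:comp} we
have $\Psi^*(|x|)\leq3c_4\psi(x)$ and
\begin{equation}\label{eq:U}
\Psi^*(|x|)/c_4\leq U(x)\leq8d\,\Psi^*(|x|)\leq8dc_4L(x)\,.
\end{equation}
Define $\alpha_3\in(0,2]$ by $2^{-\alpha_3}=1-3/(32dc_4)$. Then \eqref{eq:half} yields
\begin{equation}\label{eq:dyadic}
U(x/2)\leq2^{-\alpha_3}U(x)\,.
\end{equation}
If $2^n\leq\lambda<2^{n+1}$ for an integer $n\geq0$, we apply this to
$2x,\ldots,2^nx$ and get
\[
8d\,\Psi^*(\lambda|x|)\geq U(2^nx)\geq2^{n\alpha_3}U(x)
\geq\frac{\lambda^{\alpha_3}}{4c_4}\,\Psi^*(|x|)\,.
\]
Thus (C3) holds with $c_3=1/(32dc_4)$ and $T_3=T_4$.

\medskip\noindent
${\rm(C3)}\implies{\rm(C2)}$. Put $T_2=1/h(T_3)$ and $a=c_3^2/(8d)$. Let $t<T_2$, so that
$r=h^{-1}(1/t)<T_3$. For $|y|\geq1$, by (C3) and \eqref{eq:comp},
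\begin{equation}\label{eq:growth}
t\psi(y/r)\geq c_3\,t\,\Psi^*(|y|/r)\geq c_3^2\,|y|^{\alpha_3}\,t\,\Psi^*(1/r)
\geq a|y|^{\alpha_3}\,.
\end{equation}
Hence
\begin{equation}\label{eq:integral}
r^d\int_{\Rd}e^{-t\psi(z)}\,dz=\int_{\Rd}e^{-t\psi(y/r)}\,dy
\leq\int_{|y|<1}dy+\int_{\Rd}e^{-a|y|^{\alpha_3}}\,dy=:c_2<\infty\,.
\end{equation}

\noindent
${\rm(C2)}\implies{\rm(C1)}$. The function $|e^{-t\Psi}|=e^{-t\psi}$ is integrable for
small $t$, and so for all $t>0$. Fourier inversion gives (C1) with $c_1=(2\pi)^{-d}c_2$
and $T_1=T_2$.

\medskip
In each implication an infinite $T_i$ leads to an infinite one, which proves the last
assertion.
\end{proof}

\begin{remark}
In each implication the new constants $c_i$ and $\alpha_3$ depend only on $d$ and the
old ones. The ranges match exactly: $T_1=T_2=1/h(T_3)=1/h(T_4)$.
\end{remark}

\begin{remark}\label{rem:det}
The first implication uses (C1) only through a lower bound on $\det M_r$. Consequently,
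(C1)--(C4) are also equivalent to $\inf_{0<r<T}\det M_r>0$ for some $T\in(0,\infty]$,
and one can take $T=T_4$.
\end{remark}

\subsection{Equivalent conditions - large time}\label{sec:large}
The same cycle proves the companion result \cite[Theorem~3.10]{GS}. The only addition
is the estimate of high frequencies, where we follow \cite{GS}.

\begin{theorem}[Grzywny, Szczypkowski]\label{thm:large}
Each of the four conditions below implies the other three.
\begin{enumerate}
\item[\rm(D1)] For some $T_1,c_1>0$ and all $t>T_1$, $Y_t$ has a density bounded by
$c_1[h^{-1}(1/t)]^{-d}$.
\item[\rm(D2)] For some $T_2,c_2>0$ and all $t>T_2$,
$\int_{\Rd}e^{-t\psi(z)}\,dz\leq c_2[h^{-1}(1/t)]^{-d}$.
\item[\rm(D3)] For some $t_0,T_3>0$, $c_3\in(0,1]$ and $\alpha_3\in(0,2]$, the function
$e^{-t_0\psi}$ is integrable and
\[
c_3\Psi^*(|x|)\leq\psi(x)\,,\quad
c_3\Psi^*(\lambda|x|)\leq\lambda^{\alpha_3}\Psi^*(|x|)\,,
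\qquad0<|x|<1/T_3\,,\ 0<\lambda\leq1\,.
\]
\item[\rm(D4)] For some $t_0,T_4>0$ and $c_4\geq1$, the function $e^{-t_0\psi}$ is
integrable and $\Psi^*(|x|)\leq c_4L(x)$ for $0<|x|<1/T_4$.
\end{enumerate}
\end{theorem}

\begin{proof}
${\rm(D1)}\implies{\rm(D4)}$. We use Lemma~\ref{lem:det} as before, now for
$r>T_4=h^{-1}(1/T_1)$. By Plancherel's theorem, $e^{-2t\psi}$ is integrable for $t>T_1$.

\medskip\noindent
${\rm(D4)}\implies{\rm(D3)}$. The bounds $\Psi^*(|x|)\leq3c_4\psi(x)$, \eqref{eq:U} and
\eqref{eq:dyadic} now hold for $0<|x|<1/T_4$. If $2^{-n-1}<\lambda\leq2^{-n}$ for an
integer $n\geq0$, they give
\[
\Psi^*(\lambda|x|)\leq c_4U(2^{-n}x)\leq c_42^{-n\alpha_3}U(x)
\leq32dc_4\,\lambda^{\alpha_3}\Psi^*(|x|)\,.
\]

\noindent
${\rm(D3)}\implies{\rm(D2)}$. Let $t>T_2=t_0\vee(1/h(T_3))$, so that
$r=h^{-1}(1/t)>T_3$. Taking $x=y/r$ and $\lambda=1/|y|$ in (D3), we obtain
\eqref{eq:growth} for $1\leq|y|<r/T_3$. As in \eqref{eq:integral},
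$r^d\int_{|z|<1/T_3}e^{-t\psi(z)}\,dz$ is bounded in $t$. Letting $|y|\uparrow r/T_3$ in
\eqref{eq:growth} we also get $a(r/T_3)^{\alpha_3}\leq t\,\Psi^*(1/T_3)$, so $r$ grows at
most polynomially in $t$. Since $Y_{t_0}$ has a density, the continuous function
$e^{-t_0\psi}$ is less than one off the origin, and it vanishes at infinity by the
Riemann--Lebesgue lemma. Thus $\delta=\inf_{|z|\geq1/T_3}\psi(z)>0$, and
\[
r^d\int_{|z|\geq1/T_3}e^{-t\psi(z)}\,dz
\leq r^de^{-(t-t_0)\delta}\int_{\Rd}e^{-t_0\psi(z)}\,dz
\]
is bounded in $t$ as well.

\medskip\noindent
${\rm(D2)}\implies{\rm(D1)}$. This is Fourier inversion.
\end{proof}

\section{Examples and applications}\label{sec:ex}

We first test the determinant on processes with independent stable coordinates, which
serve as a counterexample to \eqref{eq:main} in \cite{GS}.

\begin{example}
Let $A=0$, and let $N$ be concentrated on the coordinate axes, with density
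$|u|^{-1-\beta_j}$ on the $j$-th axis, where $\beta_j\in(0,2)$. Then
\[
h(r)=\sum_{j=1}^d\frac{4r^{-\beta_j}}{\beta_j(2-\beta_j)}\,,\qquad
\det M_r=\prod_{j=1}^d\frac{2r^{-\beta_j}}{(2-\beta_j)h(r)}\,.
\]
If all $\beta_j$ coincide, then $\det M_r$ is a positive constant, and
Remark~\ref{rem:det} gives \eqref{eq:main} for all $t>0$. Otherwise $\det M_r$ tends to
zero both as $r\to0^+$ and as $r\to\infty$, so (C1) and (D1) fail by
Lemma~\ref{lem:det}(a).
\end{example}

Finally we recover the description of \eqref{eq:main} by projections,
\cite[Lemma~3.9]{GS}. Note that $r\mapsto U(v/r)$ is the concentration function of the
orthogonal projection of $Y$ on the line spanned by a unit vector $v$.

\begin{corollary}
The following condition may be added to the list in Theorem~\ref{thm:small}.
\begin{enumerate}
\item[\rm(C8)] For some $T_8\in(0,\infty]$, $c_8\geq1$ and $\alpha_8\in(0,2]$,
\[
h(r)\leq c_8U(v/r)\quad\text{and}\quad h(r)\leq c_8\lambda^{\alpha_8}h(\lambda r)\,,
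\qquad|v|=1\,,\ 0<r<T_8\,,\ 0<\lambda\leq1\,.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:LU} and \eqref{eq:comp}, (C3) gives (C8) with $T_8=T_3$, $c_8=16d/c_3$ and
$\alpha_8=\alpha_3$. Conversely, assume (C8) and define $\lambda<1$ by
$c_8^2\lambda^{\alpha_8}=1/2$. Comparing the integrands we see that
$U(x/\lambda)\leq U(x)+\lambda^{-2}L(x)$. Hence, for $r=1/|x|<T_8$,
\[
2h(r)\leq h(\lambda r)/c_8\leq U(x/\lambda)\leq h(r)+\lambda^{-2}L(x)\,.
\]
By \eqref{eq:comp}, (C4) follows with $c_4=2\lambda^{-2}$ and $T_4=T_8$.
\end{proof}

\end{document}
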